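\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\haR}{\widehat\alpha_{\mathrm R}}

\title{A short proof of the logarithmic efficiency of sequential Monte Carlo for tail probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chan and Lai's theorem that resampling according to generalized likelihood ratios yields logarithmically efficient estimates of large deviation probabilities for multidimensional random walks. It combines the submultiplicativity of these ratios with a single martingale variance inequality, and applies to bootstrap and residual resampling, to boundary crossing probabilities and to uniformly recurrent Markov random walks. For the variant of residual resampling in which the sample size drifts freely, we show that the original statement needs a growth condition on the sample size, and prove it under such a condition.
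\end{abstract}

\section{Introduction}

The probability $p_n=P\{g(S_n/n)\ge b\}$ that a function of a sample mean exceeds an atypical level is exponentially small in $n$, and therefore out of reach of direct simulation. Importance sampling is the usual remedy, but a good sampling measure can be hard to simulate. Sequential importance sampling and resampling (SISR), like the particle method of Del Moral and Garnier \cite{DG}, can instead run $m$ trajectories under the original law and repeatedly duplicate the promising ones. The main theorem of Chan and Lai \cite[Theorem 1]{CL11} gives resampling weights for which the SISR estimate $\ha$ is \emph{logarithmically efficient}:
\begin{equation}\label{eff}
m\var(\ha)\le p_n^2e^{o(n)}\qquad\text{as } m\to\infty \text{ and } n\to\infty .
\end{equation}
Their proof bounds conditional tail probabilities by a mixture change of measure and a covering by half-spaces. It then shows that a constrained maximum likelihood estimate moves slowly, so that each weight has conditional mean nearly $1$, and it takes the order of $p_n$ from the saddlepoint approximations in \cite{CL00}. A further peeling argument is needed for Markov random walks.

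The proof given here uses none of these steps. The product of the weights along a trajectory is a maximum $W_t$ of likelihood ratios. As a maximum of exponentials, it is submultiplicative and its mean grows polynomially; it is also at least of the exponential order of $1/p_n$ on the rare event. Section \ref{s2} shows by one induction that such properties control the variance, and Section \ref{s3} verifies them. The argument is complete with the proof of Theorem \ref{t1}, and the only limit theorem it uses is Cram\'er's lower bound. Section \ref{s32} obtains the boundary crossing and uniformly recurrent versions \cite[Theorems 2 and 3]{CL11} in the same way.

One clause of the original theorem requires a correction. For residual resampling, the proof in \cite{CL11} computes with the constant sample size $m$, and Theorem \ref{t1} covers residual resampling with that target size, with no relation between $m$ and $n$. However, the estimate $\haR$ defined in \cite[Section 2]{CL11} uses the current, random sample size as its next target. For this estimate \eqref{eff} is false if $m$ grows slowly, as Section \ref{s4} shows. We prove it for $m\ge Cn^2$ in Section \ref{s31}; we do not determine whether $n^2$ is the exact threshold.

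Several ingredients come from earlier work. The martingale of Section \ref{s2} is standard \cite{DM,CL11}. The device of bounding a particle variance by earlier variances of the same kind, and then closing the inequality, is that of Eberle and Marinelli \cite{EM} and Schweizer \cite[Section 3]{Sch}, whose argument is the closest to our Lemma \ref{l1}. The bound in \cite{Sch}, like those in \cite{CDG,WKJ}, asks $m$ to grow with the time horizon; we remove this requirement by exponential discounting. The mean of $W_t$ is Shtarkov's normalizing constant \cite{Sht}, whose polynomial growth is familiar in universal coding. Our conditions on $W_t$ play the part of the subsolution conditions in the large deviation analyses of splitting by Dean and Dupuis \cite{DD} and of a one-dimensional particle method by Cai and Dupuis \cite{CD}.

\section{SISR and a martingale variance bound}\label{s2}

Let $Y_0=y_0,Y_1,\dots$ be a Markov chain, possibly nonhomogeneous. Let $W_t$ be positive functions with $W_0(y_0)=1$, and take as resampling weights
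\[
w_t=W_t(Y_t)/W_{t-1}(Y_{t-1}).
\]
At stage $t$ the procedure has $m_t$ particles $Y_t^{(i)}$ with masses $c_t^{(i)}$. At stage $0$ there is one particle, at $y_0$, with mass $1$. Write $\cF_t$ for the history up to stage $t$, and put
\[
\gamma_t(F)=\sum_i c_t^{(i)}F(Y_t^{(i)}),\qquad Z_t=\gamma_t(W_t),\qquad
\pi_t^{(i)}=c_t^{(i)}W_t(Y_t^{(i)})/Z_t .
\]
Given an $\cF_t$-measurable \emph{target size} $\ell_t>0$, we make $\#_t^{(i)}$ copies of particle $i$, where
\begin{equation}\label{res}
E(\#_t^{(i)}\mid\cF_t)=\ell_t\pi_t^{(i)},\qquad
\var\Big(\sum_i\#_t^{(i)}z_i\Bigm|\cF_t\Big)\le \ell_t\sum_i\pi_t^{(i)}z_i^2
\quad\text{for all real } z_i .
\end{equation}
Each copy receives the mass $Z_t/\{\ell_tW_t(Y_t^{(i)})\}$ and makes one independent transition of the chain. If no particle is left, all later $\gamma_t$ are zero.

With these masses, $\pi_t^{(i)}$ is proportional to the weight $w_t^{(i)}$ of particle $i$. \emph{Bootstrap resampling} takes $\ell_t=m$ and multinomial counts. In that case $Z_t=\bar w_1\cdots\bar w_t$, where $\bar w_t=m_t^{-1}\sum_iw_t^{(i)}$, and $mc_t^{(i)}$ is the factor $h_{t-1}$ of \cite{CL11}. Hence $\gamma_n(\ind_\Gamma)$ is the estimate $\ha_{\mathrm B}$ of that paper.

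\emph{Residual resampling} makes $\lfloor\ell_t\pi_t^{(i)}\rfloor$ copies and allocates the fractional parts $r_i$ at random. This is done either by a multinomial draw, which keeps the sample size fixed, or by independent Bernoulli$(r_i)$ variables \cite{CDL}. In both cases the variance in \eqref{res} is at most $\sum_ir_iz_i^2$. Thus all three schemes satisfy \eqref{res}.

\begin{lem}\label{l1}
Suppose there are constants $K$ and $a_k$ such that, for all $t,k\ge0$,
\begin{equation}\label{hyp}
E(w_{t+1}^2\mid Y_t)\le K,\qquad E\{W_{t+k}(Y_{t+k})\mid Y_t\}\le a_kW_t(Y_t).
\end{equation}
Let $\ell_t\ge\ell>0$ for all $t$, and let $0\le F\le W_n$. Then $E\gamma_n(F)=EF(Y_n)$. If moreover $\eps>0$, $A:=\sum_{k\ge0}a_k^2e^{-\eps k}<\infty$ and $\ell\ge2KA$, then
\begin{equation}\label{varbd}
\var\gamma_n(F)\le 2KA^2e^{\eps n}/\ell .
\end{equation}
\end{lem}

\begin{proof}
Let $f_t(y)=E\{F(Y_n)\mid Y_t=y\}$, so that $f_t\le a_{n-t}W_t$. Condition on $\cF_t$, with $t<n$, and let $U_i=f_{t+1}(Y')/W_t(Y_t^{(i)})$, where $Y'$ is obtained by one transition from $Y_t^{(i)}$. By \eqref{hyp},
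\[
EU_i=f_t(Y_t^{(i)})/W_t(Y_t^{(i)}),\qquad EU_i^2\le Ka_{n-1-t}^2 .
\]
Now $\gamma_{t+1}(f_{t+1})$ is $Z_t/\ell_t$ times a sum of independent variables, $\#_t^{(i)}$ of which are distributed as $U_i$. By \eqref{res} its conditional mean is $\gamma_t(f_t)$. Splitting its conditional variance according to the counts, we see that this variance is at most
\[
\frac{Z_t^2}{\ell_t}\sum_i\pi_t^{(i)}\{\var U_i+(EU_i)^2\}\le\frac K\ell\,a_{n-1-t}^2Z_t^2 .
\]
Thus $\gamma_t(f_t)$ is a martingale from $EF(Y_n)$ to $\gamma_n(F)$, and
\begin{equation}\label{rec}
\var\gamma_n(F)\le\frac K\ell\sum_{t=0}^{n-1}a_{n-1-t}^2\,EZ_t^2 .
\end{equation}
Suppose that $EZ_t^2\le2Ae^{\eps t}$ for all $t<n$, which is vacuous for $n=0$. Then \eqref{rec} gives \eqref{varbd}. The choice $F=W_n$ in \eqref{varbd} gives $EZ_n^2\le a_n^2+Ae^{\eps n}\le2Ae^{\eps n}$, and the induction continues.
\end{proof}

\section{Logarithmically efficient SISR for tail probabilities}\label{s3}

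We work in the setting of \cite[Section 3]{CL11}. The increments of $S_n=\xi_1+\dots+\xi_n$ are i.i.d.\ in $\mathbf R^d$ with mean $\mu_0$. The function $\psi(\theta)=\log Ee^{\theta'\xi_1}$ is steep, and the interior $\Theta^o$ of its domain contains $0$. Its gradient maps $\Theta^o$ diffeomorphically onto the interior $\Lambda^o$ of a closed set $\Lambda$ in which $S_n/n$ takes its values. The rate function $\phi(\mu)=\sup_\theta\{\theta'\mu-\psi(\theta)\}$ has compact level sets, is continuous on $\Lambda^o$, and satisfies
\[
\phi(\nabla\psi(\theta))=\theta'\nabla\psi(\theta)-\psi(\theta),\qquad\theta\in\Theta^o .
\]
For $g:\Lambda\to\mathbf R$ and $b>g(\mu_0)$, let $\Gamma_n=\{x:g(x/n)\ge b\}$, $p_n=P\{S_n\in\Gamma_n\}$ and
\[
I=\inf\{\phi(\mu):g(\mu)\ge b\},\qquad M=\{\theta\in\Theta^o:\phi(\nabla\psi(\theta))\le I\}.
\]
The hypotheses of Chan and Lai are as follows.
\begin{itemize}
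\item[(C1)] The function $g$ is of class $C^2$, and its gradient does not vanish at any $\mu\in\Lambda^o$ with $g(\mu)=b$.
\item[(C2)] With $\kappa=\sup_{\theta\in M}\|\theta\|$, we have $Ee^{2\kappa\|\xi_1\|}<\infty$.
\end{itemize}
It is implicit in (C2) that $\kappa$ and $I$ are finite. It follows that $\Theta^o$ contains a closed ball $B$ about $0$ of radius greater than $\kappa$, and that $M$ is compact. Note that $0\in M$. The resampling weights of \cite[Theorem 1]{CL11} are those of Section \ref{s2} with $Y_t=S_t$ and
\begin{equation}\label{W}
W_t(x)=\max_{\theta\in M}e^{\theta'x-t\psi(\theta)} .
\end{equation}

\begin{theorem}\label{t1}
Assume \textup{(C1)} and \textup{(C2)}. Use the weights given by \eqref{W}, with bootstrap resampling, residual resampling or any other scheme satisfying \eqref{res}, and target size $\ell_t=m$. Then $\ha=\gamma_n(\ind_{\Gamma_n})$ is unbiased for $p_n$, and \eqref{eff} holds as $m$ and $n$ tend to infinity in any manner.
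\end{theorem}

The proof uses a lower and an upper bound on $W_t$.

\begin{lem}\label{l2}
For every $\mu\in\mathbf R^d$, $\ \max_{\theta\in M}\{\theta'\mu-\psi(\theta)\}\ge\min\{\phi(\mu),I\}$.
\end{lem}

\begin{proof}
Since $0\in M$, we may assume that the right side is positive. Let $0<v<\min\{\phi(\mu),I\}$, and choose $\theta$ with $\theta'\mu-\psi(\theta)>v$. The concave function $q(s)=s\theta'\mu-\psi(s\theta)$ is differentiable on $[0,1)$, with $q(0)=0$ and $q(1)>v$. It therefore first reaches $v$ at some $s\in(0,1)$, where $q'(s)\ge0$. Then
\[
\phi(\nabla\psi(s\theta))=q(s)-sq'(s)\le v<I .
\]
So $s\theta\in M$, and the maximum is at least $q(s)=v$.
\end{proof}

\begin{lem}\label{l3}
There is a constant $C$ such that $EW_k(S_k)\le C(k+1)^d$ for all $k\ge0$.
\end{lem}

\begin{proof}
For $k\ge1$, cover $M$ by $O(k^d)$ cubes of side $\eta/k$, where the constant $\eta>0$ is so small that they lie in $B$. On each cube, $\theta'x$ is largest at a vertex, and $k\psi(\theta)$ varies by at most a constant $L$ because $\psi$ is Lipschitz on $B$. Hence
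\[
W_k(S_k)\le e^L\sum_{\text{vertices }\theta}e^{\theta'S_k-k\psi(\theta)},
\]
and each of the $O(k^d)$ summands has mean $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A maximum of products is at most the product of the maxima, so
\begin{equation}\label{sub}
W_{t+k}(x+y)\le W_t(x)W_k(y).
\end{equation}
Therefore \eqref{hyp} holds with $K=EW_1^2(\xi_1)$, which is finite by (C2), and $a_k=EW_k(S_k)$. By Lemma \ref{l3}, $A<\infty$ for every $\eps>0$. By Lemma \ref{l2}, $e^{nI}\ind_{\Gamma_n}\le W_n$. Lemma \ref{l1} now shows that $\ha$ is unbiased and that
\begin{equation}\label{main}
m\var(\ha)\le2KA^2e^{-2nI+\eps n}\qquad\text{for all } n \text{ and all } m\ge2KA .
\end{equation}

As $\eps$ is arbitrary, it remains to check that $p_n\ge e^{-nI-o(n)}$. Take $\mu_j$ with $g(\mu_j)\ge b$ and $\phi(\mu_j)\to I$. These points have a limit point $\mu_*$ with $\phi(\mu_*)\le I$. By Lemma \ref{l2}, the supremum defining $\phi(\mu_*)$ is attained at some $\theta\in M$, so $\mu_*=\nabla\psi(\theta)\in\Lambda^o$. By (C1), $g(\mu_*)\ge b$ and $\mu_*$ lies in the closure of the open set $O=\{\mu\in\Lambda^o:g(\mu)>b\}$. Hence $\inf_O\phi\le I$. Cram\'er's lower bound for open sets \cite[Corollary 6.1.6]{DZ},
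\[
\liminf_{n\to\infty}n^{-1}\log P\{S_n/n\in O\}\ge-\inf_O\phi,
\]
completes the proof.
\end{proof}

The maximizer in \eqref{W} has played no role, and in particular need not be unique. In \cite{CL11}, \eqref{eff} is written as an equality, although efficiency concerns the upper bound and this is what is proved there. The reverse inequality also holds; a short proof is in the Appendix.

\subsection{Residual resampling with a drifting sample size}\label{s31}

Consider Bernoulli residual resampling with $\ell_0=m$ and $\ell_t=m_t$ for $t\ge1$. The estimate of \cite[Section 2]{CL11} is
\[
\haR=(m/m_n)\,\gamma_n(\ind_{\Gamma_n}).
\]
Some $m_t\pi_t^{(i)}$ is at least $1$, so $m_t\ge1$ for all $t$. The sample size is a martingale with $m_1=m$ and $\var(m_{t+1}\mid\cF_t)\le m_t/4$, and nothing pulls it back to $m$. This feature of branching filters is well known \cite{CDL,Kou}. Here it has to be controlled on the exponential scale.

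\begin{theorem}\label{t2}
Assume \textup{(C1)} and \textup{(C2)}, and let $C=24\{2I+\log(1+K)\}$. If $n\to\infty$ and $m\ge Cn^2$, then $mE(\haR-p_n)^2\le p_n^2e^{o(n)}$. In particular, $\haR$ satisfies \eqref{eff}.
\end{theorem}

\begin{proof}
Let $G=\{m_t\ge m/2\text{ for }1\le t\le n\}$. Let $\widetilde\alpha$ be the estimate $\gamma_n(\ind_{\Gamma_n})$ for the procedure with target sizes $\max(m_t,m/2)$, $t\ge1$, coupled to agree with the given procedure on $G$. Lemma \ref{l1} with $\ell=m/2$ shows, as in Theorem \ref{t1}, that $\widetilde\alpha$ is unbiased and satisfies \eqref{eff}. On $G$,
\[
\haR-p_n=\frac m{m_n}\Big\{\widetilde\alpha-p_n+p_n\frac{m-m_n}m\Big\}.
\]
Since $E(m_n-m)^2\le nm/4$, we obtain
\[
mE\{(\haR-p_n)^2\ind_G\}\le8m\var(\widetilde\alpha)+2np_n^2 .
\]
It is shown in the Appendix that
\begin{equation}\label{bad}
E\{(\haR-p_n)^2\ind_{G^c}\}\le(1+K)^ne^{-m/(12n)} .
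\end{equation}
As $me^{-m/(24n)}\le24n$ and $m\ge Cn^2$, the right side of \eqref{bad} multiplied by $m$ is at most $24ne^{-2nI}\le p_n^2e^{o(n)}$.
\end{proof}

\subsection{Boundary crossing and Markovian extensions}\label{s32}

Throughout this subsection the target size is $m$. We first consider $p_c=P\{T\le n_1\}$, where
\[
T=\inf\{n\ge n_0:ng(S_n/n)\ge c\},\qquad n_0=\rho_0c+O(1),\quad n_1=\rho_1c+O(1),
\]
with $0<\rho_0<\rho_1$ and $g(\mu_0)<1/\rho_1$. Define $I$ and $M$ using $b=1/\rho_0$. Use the weights given by \eqref{W} up to time $T$, and weight $1$ afterwards.

We also consider a Markov additive process $(X_t,S_t)$ that is uniformly recurrent. This means that, for a probability measure $\nu$ and constants $0<\beta_0<\beta_1$,
\begin{equation}\label{ur}
\beta_0\nu\le P_x\{(X_1,\xi_1)\in\cdot\,\}\le\beta_1\nu\qquad\text{for all }x .
\end{equation}
In this case $e^{\psi(\theta)}$ is the maximal eigenvalue of the kernel $E_x(e^{\theta'\xi_1}\ind_{\{X_1\in\cdot\}})$, and has a positive eigenfunction $r(\cdot\,;\theta)$. The function $\psi$ is convex, is finite exactly where $e^{\theta'\xi}$ is $\nu$-integrable, and is smooth on $\Theta^o$; see \cite{INN}. We retain the standing assumptions on $\psi$, with $\mu_0=\nabla\psi(0)$, and take the expectation in (C2) under $\nu$.

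\begin{theorem}\label{t3}
\textup{(a)} If \textup{(C1)} and \textup{(C2)} hold for all $b\in[1/\rho_1,1/\rho_0]$, then the SISR estimate $\ha$ of $p_c$ satisfies $m\var(\ha)\le p_c^2e^{o(c)}$ as $m,c\to\infty$.

\textup{(b)} Theorem \ref{t1} and part \textup{(a)} hold for Markov additive processes satisfying \eqref{ur}.
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{l1} to the path process, with $W_t^*=W_{t\wedge T}(S_{t\wedge T})$. By \eqref{sub}, \eqref{hyp} holds with the same $K$ and with $a_0+\dots+a_k$ in place of $a_k$. Write $I_b=\inf\{\phi(\mu):g(\mu)\ge b\}$ and $J=\inf\{I_b/b:1/\rho_1\le b\le1/\rho_0\}$. On $\{T\le n_1\}$, Lemma \ref{l2} gives
\[
\log W_{n_1}^*\ge T\min(I_{c/T},I)\ge cJ-o(c).
\]
The last inequality is immediate when $T\le\rho_1c$. For the remaining $O(1)$ values of $T$ it follows from the left continuity of $I_b$ at $1/\rho_1$. That in turn is given by the limit point argument in the proof of Theorem \ref{t1}, applied to near-minimizers for $b_j\uparrow1/\rho_1$. Lemma \ref{l1} thus yields $m\var(\ha)\le e^{-2cJ+o(c)}$.

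For $b\in[1/\rho_1,1/\rho_0]$, the same proof provides $\mu\in\Lambda^o$ with $g(\mu)>b$ and $\phi(\mu)$ arbitrarily close to $I_b$. Choose $n=c/b+O(1)$ in $[n_0,n_1]$. For large $c$ we have $ng\ge c$ on a fixed neighborhood of $\mu$, so Cram\'er's bound gives $p_c\ge e^{-cI_b/b-o(c)}$. Hence $p_c\ge e^{-cJ-o(c)}$.

(b) The eigenvalue equation and \eqref{ur} give $\sup_xr(x;\theta)\le(\beta_1/\beta_0)\inf_xr(x;\theta)$. Therefore
\[
\beta_0/\beta_1\le E_xe^{\theta'S_k-k\psi(\theta)}\le\beta_1/\beta_0\qquad\text{for all } x \text{ and } k .
\]
Lemma \ref{l2} is unchanged, and the upper bound makes Lemma \ref{l3} hold uniformly in the initial state. So \eqref{hyp} holds for $Y_t=(X_t,S_t)$, with $K=\beta_1\int W_1^2\,d\nu$ and polynomially growing $a_k$. Since $n^{-1}\log E_xe^{\theta'S_n}\to\psi(\theta)$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ} gives $\liminf n^{-1}\log P_x\{S_n/n\in O\}\ge-\phi(\mu)$ for every open $O$ and every $\mu\in O\cap\Lambda^o$. This replaces Cram\'er's bound.
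\end{proof}

We have not treated \cite[Theorem 4]{CL11}, which concerns different weights built from a drift function.

\section{An illustrative example}\label{s4}

This example shows that Theorem \ref{t2} needs a growth condition on $m$. Let $\xi_1$ be standard normal, $g(x)=x$ and $b=1$. Then (C1) and (C2) hold, $M=[-1,1]$ and $p_n=e^{-n/2+o(n)}$. Fix $m$ and run the procedure of Section \ref{s31}.

Suppose that $m_t=k\ge2$. Since $W_t(x)$ is strictly increasing in $|x|$, the $k$ weights are, given the parents, independent with continuous distributions. Hence $k\pi_t^{(1)}$ is almost surely not an integer. With positive probability all the Bernoulli variables vanish, and then $m_{t+1}\le k-1$. A lone particle, on the other hand, always has exactly one copy, of the same mass.

There is thus a constant $R$ such that, with a probability $q>0$ not depending on $n$, stage $m$ consists of one particle with position at least $-R$ and mass at least $1/R$. From then on the procedure is direct simulation of a single path. For $n>m$,
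\[
E\haR^2\ge qR^{-2}P\{S_{n-m}\ge n+R\}=e^{-n/2+o(n)} .
\]
Also $E\haR\le mp_n$, by Lemma \ref{l1} and $m_n\ge1$.

It follows that for each $m$ there is an $N_m$ with $\var(\haR)\ge e^{-3n/4}$ for all $n\ge N_m$, and we may take $N_m$ strictly increasing. Along $m(n)=\max\{m:N_m\le n\}$, which tends to infinity, \eqref{eff} fails because $p_n^2=e^{-n+o(n)}$. By Theorem \ref{t1}, using $m$ rather than $m_t$ as the target size, with the estimate $\gamma_n(\ind_{\Gamma_n})$, removes the difficulty.

\section*{Appendix: Proof of (\ref{bad}) and the reverse of (\ref{eff})}

In this Appendix, $\cG_t$ denotes the history just before the transitions that produce stage $t$. Both $m_t$ and the masses $c_t^{(i)}$ are $\cG_t$-measurable.

\begin{proof}[Proof of \eqref{bad}]
The mass of a particle at stage $n$ is $m^{-1}\bar w_1\cdots\bar w_{n-1}$ divided by the value of $W_{n-1}$ at its parent. As $W_{n-1}\ge1$, we have $\haR\le\bar w_1\cdots\bar w_{n-1}$, and so
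\[
(\haR-p_n)^2\le(1+K)^nD_n,\qquad\text{where } D_t=\prod_{s=1}^{t-1}\frac{1+\bar w_s^2}{1+K}.
\]
Since $E(\bar w_t^2\mid\cG_t)\le K$, the process $D_t$ is a $\cG_t$-supermartingale.

Given $\cF_t$, the increment $m_{t+1}-m_t$ is a sum of $m_t$ independent centered Bernoulli variables. Hoeffding's lemma therefore gives
\[
E(e^{-\lambda m_{t+1}}\mid\cF_t)\le e^{-(\lambda-\lambda^2/8)m_t}.
\]
Put $\lambda_t=1/(3n-t)$. Then $\lambda_{t+1}-\lambda_t=\lambda_t\lambda_{t+1}\ge\lambda_{t+1}^2/8$, so $D_te^{-\lambda_tm_t}$, $1\le t\le n$, is also a $\cG_t$-supermartingale.

Let $\tau$ be the first $t\ge1$ with $m_t<m/2$. On $G^c=\{\tau\le n\}$ we have $\lambda_\tau m_\tau\le m/(4n)$. By optional stopping,
\[
E(D_n\ind_{G^c})\le E(D_\tau\ind_{G^c})\le e^{m/(4n)}e^{-\lambda_1m}\le e^{-m/(12n)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the reverse of \eqref{eff} in Theorems \ref{t1} and \ref{t2}]
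Let $s(x)=\var\ind_{\Gamma_n}(x+\xi_1)$. The Efron--Stein inequality bounds the variance of a function of independent variables by the sum of its expected conditional variances in each variable \cite{ES}. By symmetry it gives $p_n(1-p_n)\le nEs(S_{n-1})$.

Let $x_i$ be the parent of particle $i$ at stage $n$, and put $H=\sum_ic_n^{(i)}s(x_i)$. By \eqref{res} and Lemma \ref{l1}, $EH=Es(S_{n-1})$. Since $s\le1$,
\[
\var\{\gamma_n(\ind_{\Gamma_n})\mid\cG_n\}=\sum_i(c_n^{(i)})^2s(x_i)\ge H^2/m_n
\]
on $\{m_n\ge1\}$, while $H=0$ otherwise. By the Cauchy--Schwarz inequality,
\[
\var(\ha)\ge(EH)^2/Em_n,\qquad\var(\haR)\ge m^2(EH)^2/Em_n^3 .
\]
In Theorem \ref{t1}, $Em_n\le m$. In Theorem \ref{t2}, $E(m_{t+1}^3\mid\cF_t)\le m_t^3+m_t^2$ and $Em_t^2\le2m^2$ for $t\le n\le m$, so $Em_n^3\le3m^3$. In both cases $m$ times the variance is at least $p_n^2(1-p_n)^2/(3n^2)$. This is $p_n^2e^{o(n)}$, because $p_n\to0$ by the law of large numbers.
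\end{proof}

\end{document}
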